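\documentclass[12pt]{article}

\usepackage{amsthm,amsmath,amssymb,mathtools,hyperref,fullpage}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{propn}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem*{thm*}{Theorem}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{ex}[thm]{Example}

\renewcommand{\subset}{\subseteq}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\A}{\mathcal{A}}
\renewcommand{\O}{\mathcal{O}}
\newcommand{\g}{\mathfrak{g}}
\newcommand{\jj}{\mathfrak{j}}
\newcommand{\bb}{b^{(2)}}

\begin{document}

\title{$L^2$-Betti numbers and foliations tangent to a hypersurface}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Transverse order $k$ foliations along a closed hypersurface $L$ are classified by homomorphisms from $\pi_1(L)$ to a group of jets. We study this classification as $k\to\infty$, in the co-orientable case. Along any compatible sequence of such foliations, the dimensions of the deformation cohomology and of the Lie algebroid cohomology are eventually affine functions of $k$. Their slopes are the $L^2$-Betti numbers of the holonomy covering of $L$. If the first $L^2$-Betti number vanishes, a single term of the sequence determines all the others. If the second vanishes, the extension problem is decided after boundedly many further orders, and the first counts the moduli which appear at each order.
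\end{abstract}

\section{Introduction}

A singular foliation in the sense of Androulidakis and Skandalis \cite{AS} records how its vector fields degenerate, as well as what its leaves are. The simplest case is that of a single singular leaf $L$, a hypersurface, with transverse model generated by $y^k\frac{d}{dy}$. Francis \cite{Francis} calls these \emph{transverse order $k$ foliations}. He proves that they are classified near $L$ by a holonomy invariant, namely the conjugacy class of a homomorphism
\[ \pi_1(L)\to J^{k-1}, \]
where $J^r$ is the group of $r$-jets of diffeomorphisms of $(\R,0)$. Every homomorphism occurs. Bischoff, del Pino and Witte \cite{BPW} obtained this classification independently.

These foliations come in towers. Suppose $L$ is a leaf of a regular foliation of codimension one. For each $k$, the vector fields $X$ such that $Xp$ vanishes to order $k$ along $L$, for all local first integrals $p$, form a transverse order $k$ foliation $\F_k$. Its holonomy invariant is the $(k-1)$-jet of the classical holonomy. In general, a tower is described by a homomorphism
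\[ \rho:\pi_1(L)\to J^\infty \]
into the group of formal diffeomorphisms. We call $\rho$ a \emph{formal foliation} along $L$. Throughout, $L$ is closed and connected, and all holonomy preserves the orientation of the line.

The classification leaves three questions open. How many transverse order $k$ foliations are there? Which of them extend to all orders? When does one of them determine the rest of its tower?

One can try to answer them one order at a time. The obstruction to the next step lies in $H^2(L)$ and the new parameters lie in $H^1(L)$, with coefficients in a power of the flat conormal bundle \cite{BPW}. This gives the wrong count. Take $L$ to be a torus whose two generators have holonomy $y/(1+y)$ and $y$. Each order offers two new parameters, yet every formal foliation with the same $3$-jet is conjugate to this one. On a surface of genus $g$ with nontrivial holonomy tangent to the identity, each order offers $2g$ parameters, and we shall see that $2g-2$ survive. For a general leaf, obstructions of different orders interact through all the nonlinear terms of $\rho$.

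The purpose of this article is to show that the outcome of this interaction is a topological invariant. Let $\bb_i(\rho)$ be the $i$th $L^2$-Betti number of the covering of $L$ with deck group $\rho(\pi_1(L))$. For a real analytic foliation, this covering is the usual holonomy covering. Let $\jj^k$ be the Lie algebra of $J^k$, so that $H^1(L;\jj^k)$ is the space of infinitesimal deformations of $\F_{k+1}$.

\begin{thm*}[Theorem~\ref{growth}, Corollary~\ref{algebroid}]
For every formal foliation $\rho$ and every $i$, there is an integer $c_i$ such that
\[ \dim H^i(L;\jj^k)=\bb_i(\rho)\,k+c_i \]
for all sufficiently large $k$. If the $\F_k$ live on a closed manifold, the dimension of the $i$th cohomology group of the Lie algebroid of $\F_k$ is likewise eventually affine in $k$, with slope $\bb_{i-1}(\rho)$.
\end{thm*}

No assumption is made on the fundamental group, on resonances, or on convergence. Two nonlinear statements follow. We say that $\rho$ is \emph{finitely determined} if, for some $N$, every formal foliation with the same $N$-jet is conjugate to $\rho$.

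\begin{thm*}[Theorem~\ref{determined}, Corollary~\ref{analytic}]
If $\bb_1(\rho)=0$, then $\rho$ is finitely determined. If moreover $\rho$ is the holonomy of a real analytic foliation and has nonsolvable image, then a single $\F_k$ determines the germ of that foliation along $L$, among analytic foliations.
\end{thm*}

\begin{thm*}[Theorem~\ref{moduli}]
Let $\rho$ be nontrivial. For large $N$, the set of homomorphisms $\pi_1(L)\to J^n$ having the same $N$-jet as $\rho$ has dimension at most
\[ \big(\bb_1(\rho)+1\big)n+O(1). \]
Suppose also that $\bb_2(\rho)=0$. Then this bound is attained, and there is a constant $c$ such that any of these homomorphisms which extends to order $n+c$ extends to all orders. In this case $\rho$ is finitely determined if and only if $\bb_1(\rho)=0$.
\end{thm*}

The extra $1$ accounts for conjugation by the $n$-dimensional group $J^n$. The last assertion can fail when $\bb_2(\rho)\ne0$ (Example~\ref{sharp}). Apart from Corollary~\ref{analytic}, our conclusions concern finite jets and formal series. We prove nothing about $C^\infty$ conjugacy of regular foliations, or about higher codimension.

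All of this rests on one algebraic result (Theorem~\ref{ranks}). A formal diffeomorphism acts on the monomial $y^n$ by a series whose coefficients are exponential polynomials in $n$. Treating $n$ as a variable places the holonomy group in a skew field $D$, and ranks over $D$ govern the cohomology of jets. We prove that these ranks agree with ranks over the group rings of the finite-order holonomy groups, which compute $L^2$-Betti numbers.

\vspace{\baselineskip}\noindent\textbf{Relation to other work.} For trivial holonomy, the linear growth of the algebroid cohomology is a consequence of Scott's calculation \cite{Scott}. In \cite{BPW}, the general case is reduced to the cohomology of a local system on $L$, and a spectral sequence is given whose first page involves only the linear holonomy. Theorem~\ref{growth} evaluates the size of its limit. Fischer and Laurent-Gengoux \cite{FLG} classify formal neighbourhoods of leaves with arbitrary transverse model by holonomy data. Pairs of formal diffeomorphisms bound by a group relation are studied in depth by \'Ecalle and Vallet \cite{EV}.

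Theorem~\ref{growth} is also an approximation theorem in the tradition of L\"uck \cite{Luck94}, with jets in place of finite coverings. The closest result known to us is that of Guerrero S\'anchez and Souza \cite{GS}, in which the coefficients are irreducible representations of products of copies of $\mathrm{SL}_2$. Our coefficients are triangular, and all the information lies in the extensions between their one-dimensional factors.

Several ingredients are borrowed. The upper bound on ranks uses a lemma of Strebel \cite{Strebel}, as in \cite{COT}. The lower bound is modelled on Hughes's independence condition for division rings \cite{Hughes}, which we verify by the classical device of differentiating a shortest relation among exponentials. The iterations in the last two sections are of the standard kind in deformation theory, going back to \cite{Weil}.

\vspace{\baselineskip}\noindent\textbf{Structure of article.} Section~\ref{sec:prelim} fixes notation and states the results we quote. Section~\ref{sec:field} constructs $D$ and computes ranks on jets. Section~\ref{sec:compare} proves the comparison of ranks, and Section~\ref{sec:growth} derives the growth formula. Section~\ref{sec:det} treats finite determinacy. Section~\ref{sec:ext} treats the extension problem and the count of moduli.

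\section{Preliminaries}\label{sec:prelim}

\subsection{Groups of jets}

From now on, $J^\infty$ is the group of real series $a_1y+a_2y^2+\cdots$ with $a_1>0$, under composition. For $n\ge1$, put
\[ U_n\coloneqq\{g\in J^\infty: g(y)=y+O(y^{n+1})\},\qquad J^n\coloneqq J^\infty/U_n, \]
and let $j^n:J^\infty\to J^n$ be the projection. For $n\geq 0$, put $\g_n\coloneqq y^{n+1}\R[[y]]\frac{d}{dy}$, so that $\jj^n=\g_0/\g_n$. If $1\le m\le n$, the map $g\mapsto(g(y)-y)\frac{d}{dy}$ induces a group isomorphism
\begin{equation}\label{abelian}
U_n/U_{n+m}\cong\g_n/\g_{n+m}
\end{equation}
which carries conjugation to the pushforward of vector fields.

The letter $V$ denotes either of the $J^\infty$-modules $\R[[y]]$ and $\g_0$. We identify the second with the first by writing a vector field as $u\cdot y\frac{d}{dy}$. In both cases, $g$ acts by
\[ T_gu=w_g\cdot(u\circ h_g),\qquad h_g\coloneqq g^{-1}. \]
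Here $w_g=1$ for functions and $w_g=h_g/(yh_g')$ for vector fields, so $w_g(0)=1$. Put $V_n\coloneqq y^nV$; for vector fields, $V_n=\g_n$. If $g\in U_m$, then $(T_g-1)V_n\subset V_{n+m}$. Hence the action on $V_n/V_{n+m}$ factors through $J^m$.

\subsection{Ore domains}

By an \textbf{Ore domain} we mean a domain satisfying the Ore condition on both sides. Such a ring has a skew field of fractions, which embeds in every skew field containing the ring. Noetherian domains are Ore. So are skew Laurent polynomial rings over Ore domains, and directed unions of Ore domains (see \cite{MR}, Chapter~2).

A group is \textbf{poly-(torsion-free abelian)}, or \textbf{PTFA}, if it has a finite normal series with torsion-free abelian quotients. Its real group ring is then an Ore domain. Every subgroup of $J^k$ is PTFA, as one sees by intersecting it with the images of the $U_n$. Matrices will always act on columns from the left.

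\subsection{Cochains and \texorpdfstring{$L^2$}{L2}-Betti numbers}

Put $\pi\coloneqq\pi_1(L)$. Fix a finite CW complex $X$ with one vertex which is homotopy equivalent to $L$, and let $a_i$ be its number of $i$-cells. The $1$-cells and $2$-cells are the generators and relators of a presentation of $\pi$. For a $\pi$-module $W$ we have $C^i(X;W)=W^{a_i}$, and the coboundary $d_i:C^i\to C^{i+1}$ is a matrix over $\Z\pi$.

Given a homomorphism $\sigma$ from $\pi$ onto a group $G$, write $\bb_i(\sigma)$ for the $i$th $L^2$-Betti number of the associated $G$-covering of $L$. We need two facts about these numbers.
\begin{enumerate}
\item[(A)] If $G$ is PTFA, then $\bb_i(\sigma)$ is the dimension of the $i$th cohomology of $X$ with coefficients in the skew field of fractions of $\R G$. See \cite{Linnell} and \cite{Luck}, Chapter~10.
\item[(B)] If $G\supseteq N_1\supseteq N_2\supseteq\cdots$ are normal subgroups with trivial intersection and amenable quotients, then $\bb_i(\sigma)$ is the limit of the $i$th $L^2$-Betti numbers of the $G/N_k$-coverings \cite{Clair}.
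\end{enumerate}

The next lemma is the usual link between cochains and approximate homomorphisms. The coefficients are $\pi$-modules by way of a fixed formal foliation $\rho$.

\begin{lemma}\label{cochains}
Let $1\le m\le n$. Let $s$ be a homomorphism from the free group on the generators to $J^\infty$ which agrees with $\rho$ modulo $U_m$.
\begin{enumerate}
\item Let $u$ assign an element of $U_n$ to each generator, and define $s'(\gamma)=u(\gamma)s(\gamma)$ on generators. Then $s'(R)s(R)^{-1}$ represents $(d_1u)(R)\in\g_n/\g_{n+m}$ for each relator $R$.
\item If $s(R)\in U_n$ for all relators $R$, then $R\mapsto s(R)$ is a cocycle in $C^2(X;\g_n/\g_{n+m})$.
\end{enumerate}
\end{lemma}
\begin{proof}
The map $v\mapsto s'(v)s(v)^{-1}$ is a crossed homomorphism from the free group to $U_n/U_{n+m}$. The action on this abelian group depends only on $j^ms=j^m\rho$, which gives (1).

The attaching map of a $3$-cell yields an identity $\prod_l v_lR_l^{\epsilon_l}v_l^{-1}=1$ in the free group, and the boundary of the lifted cell is $\sum_l\epsilon_lv_l\cdot R_l$. Applying $s$ to the identity and using \eqref{abelian} gives (2).
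\end{proof}

\section{A skew field of operators on jets}\label{sec:field}

In this section we represent $J^\infty$ in a skew field, and express the rank of a matrix acting on jets in terms of its rank over that skew field.

Let $E$ be the real linear span of the functions $\mu^pe^{\alpha\mu}$ of a real variable $\mu$, where $p\geq0$ is an integer and $\alpha\in\R$. A nonzero element of $E$ has a dominant term as $\mu\to+\infty$, so it has no large zeros. In particular, $E$ is a domain. Let $K$ be its field of fractions.

\begin{defn}
We denote by $D$ the skew field of Laurent series
\[ P=\sum_{j\ge j_0}y^jp_j(\mu),\qquad p_j\in K, \]
with multiplication determined by $p(\mu)\,y=y\,p(\mu+1)$. The \textbf{order} of $P$ is the least $j$ with $p_j\ne0$. The series of order $\ge0$ form a subring $\O$, and those among them with all $p_j\in E$ form a subring $\O_E$.
\end{defn}

Call $P$ \textbf{regular from $n_0$} if each $p_j$ has a denominator which vanishes at no integer $\ge n_0$. Such a series acts on $V_{n_0}$ by the $y$-adically continuous extension of
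\[ P\,y^n\coloneqq\sum_jp_j(n)\,y^{n+j}. \]
Thus $\mu$ acts as $y\frac{d}{dy}$. Every finite sum is regular from some $n_0$. If $P$ and $Q$ are regular from $n_0$, and $Q$ has order $\ge-c$ with $c\geq0$, then $PQ$ is regular from $n_0+c$ and acts as the composite. The ring $\O_E$ acts faithfully on all of $V$.

The \textbf{symbol} of $P\in\O_E$ is the same series $\widehat P(y,\mu)$, regarded as an element of the commutative domain $E[[y]]$. It satisfies $Py^n=y^n\widehat P(y,n)$. For $g\in J^\infty$, put
\[ \varphi_g\coloneqq\log(h_g(y)/y)\in\R[[y]]. \]
Then $T_gy^n=y^nw_ge^{n\varphi_g}$, and $e^{\mu\varphi_g}\in E[[y]]$. Therefore $g\mapsto T_g$ is a homomorphism from $J^\infty$ to the units of $\O_E$. For any $P\in\O_E$, we have
\begin{equation}\label{symbol}
\widehat{T_gP}=e^{\mu\varphi_g}\,w_g(y)\,\widehat P(h_g(y),\mu).
\end{equation}

\begin{propn}\label{windows}
Let $A$ be a $b\times a$ matrix over $\O_E$, of rank $r$ over $D$.
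\begin{enumerate}
\item There are integers $e,n_0\ge0$ such that $A:(V_n/V_{n+m})^a\to(V_n/V_{n+m})^b$ has rank $rm-e$ whenever $n\ge n_0$ and $m\ge e$.
\item The rank of $A:(V/V_k)^a\to(V/V_k)^b$ differs from $rk$ by a constant, for all large $k$.
\end{enumerate}
\end{propn}
\begin{proof}
Every nonzero element of $\O$ is a unit times a power of $y$, and $y\O=\O y$. Pivoting on entries of least order, we find invertible matrices $P,Q$ over $\O$ with
\[ PAQ=\operatorname{diag}(y^{e_1},\ldots,y^{e_r},0,\ldots,0). \]
Put $e\coloneqq e_1+\cdots+e_r$ and let $m\geq e$.

The quotient $\O/y^m\O$ is a right $K$-vector space with basis $1,y,\ldots,y^{m-1}$. Left multiplication by $A$ on $(\O/y^m\O)^a$ has $K$-rank $\sum_l(m-e_l)=rm-e$. Its matrix has entries in $E$. Evaluating these at $\mu=n$ gives the matrix of $A$ on $(V_n/V_{n+m})^a$. So the rank in (1) is at most $rm-e$.

Let $P_0,Q_0$ be obtained from $P,Q$ by deleting all terms of order $>e$. They are regular from some $n_0$. The upper left $r\times r$ block of $P_0AQ_0$ has the form
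\[ \operatorname{diag}(y^{e_1},\ldots,y^{e_r})\,(1+yC), \]
where $C$ is a matrix over $\O$ which is regular from $n_0$. For $n\ge n_0$, the matrix $1+yC$ acts invertibly on $(V_n/V_{n+m})^r$, so this block has rank $rm-e$. This proves (1).

For (2), put $I\coloneqq A(V^a)$ and $I'\coloneqq A(V_{n_0}^a)$. The rank on $V/V_k$ exceeds the rank on $V_{n_0}/V_k$ by the dimension of $(I+V_k^b)/(I'+V_k^b)$. This dimension is nondecreasing in $k$ and at most $an_0$, so it is eventually constant. Now apply (1).
\end{proof}

\section{Comparison of ranks}\label{sec:compare}

Let $\Gamma$ be any subgroup of $J^\infty$. Put $\Gamma_k\coloneqq\Gamma\cap U_k$ and $G_k\coloneqq\Gamma/\Gamma_k$. For a matrix $A$ over $\R\Gamma$, let $r(A)$ be its rank over $D$, by way of $g\mapsto T_g$. Let $r_k(A)$ be the rank of its image over the skew field of fractions of $\R G_k$. The goal of this section is the following result.

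\begin{thm}\label{ranks}
We have $r_k(A)\le r(A)$ for all $k\ge1$, with equality for all sufficiently large $k$.
\end{thm}

\subsection{The upper bound}

We include the short proof of Strebel's lemma.

\begin{lemma}[\cite{Strebel}]\label{strebel}
Let $G$ be PTFA and let $f$ be a map of free right $\R G$-modules. If $f\otimes_{\R G}\R$ is injective, then so is $f$.
\end{lemma}
\begin{proof}
Suppose $G$ is infinite cyclic with generator $t$. Dividing a nonzero element of $\ker f$ by the largest possible power of $t-1$ gives an element of $\ker f$ which survives under the augmentation. So the assertion holds for $\Z$.

If it holds for a normal subgroup $N$ and for $G/N$, then it holds for $G$: apply it first to the map $f\otimes_{\R N}\R$ of free $\R[G/N]$-modules, and then to $f$ as a map of free $\R N$-modules. It also passes to directed unions. Indeed, an element of $\ker f$ involves finitely many basis vectors, and this element and their images involve finitely many group elements. Every PTFA group is built from $\Z$ by these two operations.
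\end{proof}

\begin{lemma}\label{upper}
Let $G$ be PTFA, let $A$ be a $b\times a$ matrix over $\R G$ of rank $r$ over the skew field of fractions, and let $W$ be a $G$-module of finite dimension $d$. Then $A:W^a\to W^b$ has rank at most $rd$.
\end{lemma}
\begin{proof}
Give $N\coloneqq W\otimes_\R\R G$ the diagonal left action and the right action on the second factor. It is free of rank $d$ on each side. The matrix $A$ defines a map $A_N:N^a\to N^b$ of right modules, whose augmentation is $A:W^a\to W^b$.

Suppose the latter has rank $s$, and choose $s$ basis vectors of $W^a$ with independent images. By Lemma~\ref{strebel}, $A_N$ is injective on the free right module they generate. So $A_N$ has rank at least $s$ over the skew field of fractions.

On the other hand, clearing denominators gives an $a\times(a-r)$ matrix $B$ over $\R G$ which is injective on $(\R G)^{a-r}$ and satisfies $AB=0$. Since $N$ is a free left module, $B$ is injective on $N^{a-r}$. Thus $\ker A_N$ contains a free right module of rank $(a-r)d$, and $s\le rd$.
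\end{proof}

\subsection{The lower bound}

Fix $k\ge1$. We construct a subring of $D$ which contains $\Gamma_k$ but is too small to contain any relation among its cosets.

\begin{defn}
Let $\A\subset\O_E$ consist of the series $\sum_{j\ge0}y^jp_j(\mu)$ in which $p_j$ is a polynomial of degree at most $j/k$. Let $\A_j$ consist of its elements of order $\ge j$.
\end{defn}

The multiplication rule shows that $\A$ is a ring. Put $z\coloneqq y^k\mu$. The symbols of the elements of $\A$ form exactly the commutative ring $\R[[y,z]]\subset E[[y]]$.

\begin{lemma}\label{ringA}\leavevmode
\begin{enumerate}
\item $\A$ is an Ore domain.
\item $T_g\A T_g^{-1}=\A$ for every $g\in J^\infty$.
\item $T_g\in1+\A_1$ for every $g\in U_k$.
\end{enumerate}
\end{lemma}
\begin{proof}
The ring $\A$ is complete for the filtration $(\A_j)$. Its associated graded ring is the ring of finite sums, which has basis $y^pz^q$ and relation $zy=yz+y^{k+1}$. This is a skew polynomial ring over $\R[y]$, hence Noetherian on both sides. By successive approximation, generators of the ideal of leading terms of a one-sided ideal lift to generators of that ideal. So $\A$ is Noetherian. It is a domain because it lies in $D$. This proves (1).

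Conjugation by $T_g$ preserves order, so it is continuous. It sends $y$ to $h_g(y)$, and it sends $\mu=y\frac{d}{dy}$ to an operator $\alpha(y)\mu+\beta(y)$ with $\alpha,\beta\in\R[[y]]$. It therefore sends $z$ to $h_g^k(\alpha\mu+\beta)\in\A$. Since $y$ and $z$ generate a dense subring, (2) follows.

If $g\in U_k$, then $y^k$ divides $\varphi_g$. So the symbol $w_ge^{\mu\varphi_g}$ lies in $\R[[y,z]]$ and has constant term $1$, which is (3).
\end{proof}

\begin{lemma}\label{independent}
If $g_1,\ldots,g_m\in J^\infty$ have distinct $k$-jets, then the sum $T_{g_1}\A+\cdots+T_{g_m}\A$ is direct.
\end{lemma}
\begin{proof}
The series $\varphi_l\coloneqq\varphi_{g_l}$ are distinct modulo $y^k$. The ring $\R[[y,z]]$ is preserved by the substitutions $y\mapsto h_g(y)$, $\mu\mapsto\mu$. So by \eqref{symbol}, it suffices to rule out a relation
\[ f_1e^{\mu\varphi_1}+\cdots+f_me^{\mu\varphi_m}=0,\qquad 0\ne f_l\in\R[[y,z]], \]
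in $E[[y]]$. Take one with the fewest terms; then $m\ge2$. The derivation $\partial\coloneqq\partial/\partial\mu$ of $E[[y]]$ acts on $\R[[y,z]]$ as $y^k\,\partial/\partial z$. Applying $f_1\partial-(\partial f_1+\varphi_1f_1)$ removes the first term, and leaves a relation with coefficients
\[ f_l'=(\varphi_l-\varphi_1)f_1f_l+(f_1\,\partial f_l-f_l\,\partial f_1),\qquad l\ge2. \]
Let $v$ be the $y$-adic valuation of $\R[[z]][[y]]$, so that $v(z)=0$. The first summand has valuation less than $k+v(f_1)+v(f_l)$. The second has valuation at least this number. So every $f_l'$ is nonzero, contradicting minimality.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{ranks}]
For a subgroup $H$ with $\Gamma_k\subset H\subset\Gamma$, put $S_H\coloneqq\sum_{g\in H}T_g\A$. By Lemmas~\ref{ringA} and~\ref{independent}, this is a subring of $D$, and
\[ S_H=\bigoplus_{t}T_t\A, \]
where $t$ runs over representatives of $H/\Gamma_k$. If $H'\supseteq\Gamma_k$ is normal in $H$ with infinite cyclic quotient, then $S_H$ is a skew Laurent polynomial ring over $S_{H'}$. Since $S_{\Gamma_k}=\A$ and $G_k$ is PTFA, repeated use of this observation and of directed unions shows that $S\coloneqq S_\Gamma$ is an Ore domain.

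Put $S_j\coloneqq\bigoplus_tT_t\A_j$. These are left $\R\Gamma$-submodules of $S$ with zero intersection. By Lemma~\ref{ringA}~(3), there is an isomorphism of left $\R\Gamma$-modules
\[ S_j/S_{j+1}\cong\R G_k\otimes_\R(\A_j/\A_{j+1}), \]
with $\Gamma$ acting on the first factor.

Choose a square submatrix $A'$ of $A$, of size $s=r_k(A)$, which is invertible over the skew field of fractions of $\R G_k$. It is injective on $(\R G_k)^s$, hence on each $(S_j/S_{j+1})^s$, hence on $S^s$. It is therefore invertible over the skew field of fractions of $S$, which lies in $D$. This proves $r_k(A)\le r(A)$.

Now let $k$ vary. The module $V/V_k$ has dimension $k$ and factors through $G_k$. Proposition~\ref{windows}~(2) and Lemma~\ref{upper} give a constant $C$ such that $r(A)k-C\le r_k(A)k$ for large $k$. Both ranks are integers, so $r(A)\le r_k(A)$ once $k>C$.
\end{proof}

\section{Growth of cohomology}\label{sec:growth}

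We return to a formal foliation $\rho$ along $L$, and take $\Gamma\coloneqq\rho(\pi)$. The coboundaries $d_i$ are now regarded as matrices over $\R\Gamma$.

\begin{thm}\label{growth}
For each $i$, the following hold.
\begin{enumerate}
\item $\bb_i(\rho)=a_i-r(d_i)-r(d_{i-1})$.
\item $\bb_i(\rho)\le\bb_i(j^k\rho)$ for all $k\geq1$, with equality for large $k$.
\item Each of $\dim H^i(L;V/V_k)$ and $\dim H_i(L;V/V_k)$ differs from $\bb_i(\rho)\,k$ by a constant, for all large $k$. Here $V/V_k$ is either $\jj^k$ or $\R[y]/(y^k)$.
\end{enumerate}
\end{thm}
\begin{proof}
By (A), we have $\bb_i(j^k\rho)=a_i-r_k(d_i)-r_k(d_{i-1})$. The groups $G_k$ are solvable and the $\Gamma_k$ intersect trivially, so these numbers converge to $\bb_i(\rho)$ by (B). Theorem~\ref{ranks} now gives (1) and (2). Statement (3) for cohomology follows from (1) and Proposition~\ref{windows}~(2).

The boundary matrices for homology are obtained from the $d_i$ by transposing and applying $g\mapsto g^{-1}$. This operation preserves every $r_k$, because the involution extends to the skew field of fractions. It therefore preserves $r$, and the same argument applies.
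\end{proof}

A transverse order $k$ foliation $\F$ is the module of compactly supported sections of a Lie algebroid $A\F$.

\begin{cor}\label{algebroid}
Let $M$ be a closed manifold containing $L$. For each $k\geq2$, let $\F_k$ be a transverse order $k$ foliation of $M$ with singular leaf $L$ and holonomy invariant $j^{k-1}\rho$. Then $\dim H^i(A\F_k)$ differs from $\bb_{i-1}(\rho)\,k$ by a constant, for all large $k$.
\end{cor}
\begin{proof}
It is shown in \cite{BPW} that the inclusion of smooth forms into algebroid forms splits in cohomology, giving
\[ H^i(A\F_k)\cong H^i(M)\oplus H^{i-1}(L;\mathcal P_k). \]
The second summand is the cohomology of the quotient complex. We identify its coefficients. In a chart in which $\F_k$ is generated by $y^k\frac{\partial}{\partial y}$ and the $\frac{\partial}{\partial x_l}$, the quotient complex consists of the sums $\sum_{j=1}^k\beta_j\wedge dy/y^j$, with $\beta_j$ forms on $L$, and the differential acts on the $\beta_j$. So $\mathcal P_k$ is the local system of polar parts $\sum_{j=1}^kc_j\,dy/y^j$ with constant coefficients.

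Two such coordinates are related by $y'=\theta(y)+O(y^k)$ for a polynomial $\theta$ (\cite{Francis}, Section~6). The form $dy'/(y')^j$ has the same polar part as $d\theta/\theta^j$ for $j\le k$, because the difference of their primitives is smooth. Thus the residue pairing identifies $\mathcal P_k$ with the dual of the local system $\R[y]/(y^k)$ defined by the holonomy. Now apply Theorem~\ref{growth}~(3) to homology.
\end{proof}

For the rest of the article, $V=\g_0$. The nonlinear arguments need the following uniform version of vanishing.

\begin{lemma}\label{solve}
Suppose $\bb_i(\rho)=0$. There are integers $n_0\geq c\geq0$ with the following property. If $n\ge n_0$ and $\zeta\in C^i(X;\g_n)$ satisfies $d\zeta\in C^{i+1}(X;\g_{n+c+1})$, then there exists $u\in C^{i-1}(X;\g_{n-c})$ such that
\[ \zeta-du\in C^i(X;\g_{n+1}). \]
The property persists if $c$ is increased, provided $n_0\geq c$.
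\end{lemma}
\begin{proof}
By Theorem~\ref{growth}~(1), the complex $C^\bullet(X;D)$ of right $D$-vector spaces is exact in degree $i$. So there are matrices $H,H'$ over $D$ with $1=d_{i-1}H+H'd_i$. Choose $c\geq0$ so that their entries have order $\ge-c$. Deleting their terms of positive order gives finite sums $H_0,H_0'$ with
\[ 1=d_{i-1}H_0+H_0'd_i+B, \]
where the entries of $B$ have order $\ge1$. For large $n$, this is an identity of operators on $C^i(X;\g_n)$. Take $u\coloneqq H_0\zeta$, and note that $H_0'd_i\zeta$ and $B\zeta$ have values in $\g_{n+1}$.
\end{proof}

\section{Finite determinacy}\label{sec:det}

In this section we show that a finite-order holonomy invariant determines the whole formal foliation when there are no $L^2$ classes in degree one.

\begin{thm}\label{determined}
If $\bb_1(\rho)=0$, then $\rho$ is finitely determined. In particular, this holds if $\bb_1(j^k\rho)=0$ for some $k$.
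\end{thm}
\begin{proof}
Take $c,n_0$ from Lemma~\ref{solve} with $i=1$, and put $N\coloneqq\max(n_0,2c+1)$. Suppose $\rho'$ agrees with $\rho$ modulo $U_n$, where $n\ge N$. Put $\zeta(\gamma)\coloneqq\rho'(\gamma)\rho(\gamma)^{-1}$. By Lemma~\ref{cochains}~(1), $\zeta$ defines a cocycle with values in $\g_n/\g_{n+c+1}$. Lemma~\ref{solve} provides $u\in\g_{n-c}$ with
\[ \zeta(\gamma)\equiv\gamma\cdot u-u\pmod{\g_{n+1}} \]
for all generators $\gamma$.

Since $c+1\le n-c$, we may use \eqref{abelian} to represent $u$ by some $g\in U_{n-c}$ modulo $U_{n+1}$. In the abelian group $U_{n-c}/U_{n+1}$, we then have
\[ g\,\rho'(\gamma)\,g^{-1}\rho(\gamma)^{-1}=u+\zeta(\gamma)-\gamma\cdot u=0. \]
So a conjugate of $\rho'$ by an element of $U_{n-c}$ agrees with $\rho$ modulo $U_{n+1}$. Starting at $n=N$ and repeating, the product of the conjugating elements converges in $J^\infty$ and conjugates $\rho'$ to $\rho$. The last assertion follows from Theorem~\ref{growth}~(2).
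\end{proof}

To pass to regular foliations, we use the rigidity theorem of Cerveau and Moussu \cite{CM} (see also \cite{Touzet}, Th\'eor\`eme~1): a formal conjugacy between two nonsolvable groups of germs of holomorphic diffeomorphisms of $(\mathbb C,0)$ converges.

\begin{cor}\label{analytic}
Let $L$ be a leaf of a co-oriented real analytic foliation of codimension one, whose holonomy $\rho$ has nonsolvable image and satisfies $\bb_1(\rho)=0$. There is an integer $k$ with the following property. Any other such foliation along $L$ whose associated transverse order $k$ foliation has the same holonomy invariant has analytically conjugate holonomy. The two germs of foliations along $L$ are then isomorphic.
\end{cor}
\begin{proof}
Take $k=N+1$, with $N$ as in the preceding proof. After a polynomial conjugation, the two holonomies have the same $N$-jet, so they are formally conjugate. The conjugacy converges by \cite{CM}. Finally, the germ of a regular foliation along a compact leaf is determined by the conjugacy class of its holonomy.
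\end{proof}

\begin{ex}
Let $L$ have fundamental group $\langle t,f,g\mid t^{-1}ft=f^2,\ t^{-1}gt=g^4\rangle$, and put
\[ \rho(t)=2y,\qquad\rho(f)=\frac{y}{1+y},\qquad\rho(g)=\frac{y}{\sqrt{1+y^2}}. \]
The image is not solvable, since it contains elements tangent to the identity to different orders. Over $\R G_1=\R[t^{\pm1}]$, the matrix $d_1$ of this presentation has the nonzero minor $(t^{-1}-2)(t^{-1}-4)$. So $\bb_1(j^1\rho)=3-2-1=0$, and Corollary~\ref{analytic} applies.
\end{ex}

\section{The extension problem and the number of moduli}\label{sec:ext}

We now count the foliations which agree with $\rho$ to a fixed high order $N$. For $n\ge N$, let $\mathcal H_n$ be the set of homomorphisms $\pi\to J^n$ whose $N$-jet is $j^N\rho$. Let $\mathcal H_n^\infty\subset\mathcal H_n$ consist of those which extend to formal foliations. The set $\mathcal H_n$ is semialgebraic, and dimensions are understood in that sense.

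\begin{thm}\label{moduli}
Let $\rho$ be nontrivial and put $\beta\coloneqq\bb_1(\rho)+1$. There is a constant $c$ such that the following hold for every sufficiently large $N$.
\begin{enumerate}
\item $\dim\mathcal H_n\le\beta n+O(1)$.
\item If $\bb_2(\rho)=0$, then $\mathcal H_n^\infty$ is the image of $\mathcal H_{n+c}$ in $\mathcal H_n$, for every $n\ge N$.
\item If $\bb_2(\rho)=0$, then every fiber of $\mathcal H_{n+1}^\infty\to\mathcal H_n^\infty$ is an affine space of dimension $\beta$. Consequently, $\dim\mathcal H_n=\beta n+O(1)$.
\item If $\bb_2(\rho)=0$, then $\rho$ is finitely determined if and only if $\bb_1(\rho)=0$.
\end{enumerate}
\end{thm}
\begin{proof}
Since $\rho$ is nontrivial, $r(d_0)=1$. So $\beta=a_1-r(d_1)$ by Theorem~\ref{growth}~(1). Choose $c$ at least as large as the integer $e$ of Proposition~\ref{windows} for the matrix $d_1$. If $\bb_2(\rho)=0$, require also that Lemma~\ref{solve} hold for $c$ with $i=2$. Take $N\ge c+1$ larger than the thresholds $n_0$ in these two results.

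For $n\ge N$, let $Z_n\subset C^1(X;\g_n/\g_{n+1})$ be the image of the space of cocycles with values in $\g_n/\g_{n+c+1}$. The cocycles with zero image are those with values in $\g_{n+1}/\g_{n+c+1}$. By Proposition~\ref{windows}~(1),
\[ \dim Z_n=\big(\beta(c+1)+e\big)-\big(\beta c+e\big)=\beta. \]

(1) Let $\mathcal H_n'$ be the image of $\mathcal H_{n+c}$ in $\mathcal H_n$. Suppose two elements of $\mathcal H_{n+c+1}$ have the same $n$-jet. By Lemma~\ref{cochains}~(1), they differ by a cocycle with values in $\g_n/\g_{n+c+1}$. Hence each fiber of $\mathcal H_{n+1}'\to\mathcal H_n'$ lies in a translate of $Z_n$. Since $\mathcal H_N'$ is a point, we get $\dim\mathcal H_n'\le\beta(n-N)$. The fibers of $\mathcal H_{n+c}\to\mathcal H_n'$ have dimension at most $a_1c$, and (1) follows.

(2) Let $m\ge N+c$. Let $s$ be a homomorphism from the free group to $J^\infty$ which agrees with $\rho$ modulo $U_N$ and sends every relator into $U_m$. By Lemma~\ref{cochains}~(2), the values on the relators form a cocycle $\zeta$ with coefficients in $\g_m/\g_{m+c+1}$. Lemma~\ref{solve} gives $u\in C^1(X;\g_{m-c})$ with $\zeta\equiv d_1u$ modulo $\g_{m+1}$.

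Represent $-u$ by elements of $U_{m-c}$, and multiply the values of $s$ on the generators by them. Lemma~\ref{cochains}~(1), applied to $U_{m-c}/U_{m+1}$, shows that the resulting $s'$ sends every relator into $U_{m+1}$. Moreover, $s'$ agrees with $s$ modulo $U_{m-c}\subset U_N$, so the step can be repeated. The sequence converges to a formal foliation which agrees with $s$ modulo $U_{m-c}$. Starting from any lift of an element of $\mathcal H_{n+c}$, with $m=n+c$, proves (2).

(3) By (2), $\mathcal H_n^\infty=\mathcal H_n'$, so each fiber lies in a translate of $Z_n$. Conversely, let $\rho'$ be a formal foliation with $j^n\rho'\in\mathcal H_n$, and let $u$ be a cocycle with values in $\g_n/\g_{n+c+1}$. By Lemma~\ref{cochains}~(1), the product $u\rho'$ defines an element of $\mathcal H_{n+c+1}$. By (2), its $(n+1)$-jet lies in $\mathcal H_{n+1}^\infty$. So the fiber is a whole translate of $Z_n$, and
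\[ \dim\mathcal H_n^\infty=\beta(n-N). \]
Together with (1), this proves (3).

(4) One direction is Theorem~\ref{determined}. If $\bb_1(\rho)>0$, then $\beta\ge2$, because $\beta$ is an integer. The conjugacy class of $j^n\rho$ has dimension at most $n$, so it cannot contain $\mathcal H_n^\infty$ for $n>2N$. This holds for every large $N$, so $\rho$ is not finitely determined.
\end{proof}

\begin{ex}
Let $L$ be an orientable surface of genus $g\ge1$ and let $\rho$ be nontrivial. Then $\Gamma$ is infinite, so $\bb_0(\rho)=\bb_2(\rho)=0$ and $\bb_1(\rho)=2g-2$. Each sufficiently high order contributes exactly $2g-1$ parameters which persist to all orders. One of them is accounted for by changes of the transverse coordinate.
\end{ex}

Finally, we show that (3) and (4) need a hypothesis in degree two.

\begin{ex}\label{sharp}
Let $L$ have fundamental group $\langle t,f\mid[f,tft^{-1}]\rangle$. Put $\rho(t)=y/(1+y)$ and $\rho(f)=y$. The matrix $d_1$ of this presentation vanishes over $\R\Gamma$, so $\bb_1(\rho)=2-0-1=1$. Nevertheless, $\rho$ is finitely determined.

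To see this, say that an element of $U_n\setminus U_{n+1}$ has \emph{level} $n$. The commutator of elements of distinct levels $m$ and $n$ has level $m+n$. Let $\rho'$ have the same $N$-jet as $\rho$, with $N\geq 2$ large, and suppose $f'\coloneqq\rho'(f)$ is nontrivial, of level $n\ge N$. The element $t'\coloneqq\rho'(t)$ has level $1$, so $[t',f']$ has level $n+1$ and does not commute with $f'$. This contradicts the relation. Hence $f'$ is trivial, and $t'$ is conjugate to $\rho(t)$ by Theorem~\ref{determined} applied to a circle.
\end{ex}

\end{document}
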